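# Complex powers and the canonical trace on the Boutet de Monvel algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a realization of a pseudodifferential boundary problem in the Boutet de Monvel calculus, with a ray of minimal growth. The boundary condition is normal, or is obtained from a normal one by pseudodifferential projections. We show that $\operatorname{Tr}(A(B-\lambda)^{-N})$ has a complete expansion in powers and log-powers of $\lambda$ for every $A$ in the calculus. For general $B$ only finitely many terms were known, even when $A=I$. We show moreover that $\operatorname{Tr}(A_1B_1^{-s_1}\cdots A_kB_k^{-s_k})$ extends meromorphically to $\mathbb C^k$. Its pole structure gives the theory of Kontsevich and Vishik on manifolds with boundary. The algebra generated by the bounded Boutet de Monvel operators and the complex powers of normal realizations carries a noncommutative residue, and a canonical trace in noninteger orders. The trace defects are residues of logarithms, and the multiplicative anomaly of the zeta determinants of two positive boundary problems is local.

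*Math. classification:* 58J42 – 35S15 – 58J52

## 1. Introduction

Kontsevich and Vishik [KV] built their theory of determinants on a few properties of zeta functions of classical pseudodifferential operators (ψdo's) on a closed $n$-dimensional manifold. Our aim is to establish these properties for boundary problems, so we begin by recalling them.

Let $A$ have order $\nu$, and let $P$ be an invertible elliptic ψdo of integer order $m>0$ with $\mathbb R_-$ as a ray of minimal growth. For large $N$ there is a complete expansion (Grubb and Seeley [GS1])
$$
\operatorname{Tr}(A(P-\lambda)^{-N})\sim\sum_{j\ge0}\tilde c_j(-\lambda)^{\frac{n+\nu-j}m-N}+\sum_{l\ge0}\bigl(\tilde c_l'\log(-\lambda)+\tilde c_l''\bigr)(-\lambda)^{-l-N}.\tag{1.1}
$$
Correspondingly $\zeta(A,P,s)=\operatorname{Tr}(AP^{-s})$ is meromorphic on $\mathbb C$, and
$$
\zeta(A,P,s)=\tfrac1{ms}\operatorname{res}A+C_0(A,P)+O(s),\tag{1.2}
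$$
where $\operatorname{res}$ is the noncommutative residue of Wodzicki [W] and Guillemin [Gu]. For $\nu\notin\mathbb Z$ the residue vanishes and $C_0(A,P)$ is the *canonical trace* $\operatorname{TR}A$. It is independent of $P$, vanishes on commutators, and extends the operator trace. For integer orders one has instead the defect formulas ([KV], Okikiolu [O1], Melrose and Nistor [MN])
$$
\begin{aligned}
C_0(A,P)-C_0(A,P')&=-\operatorname{res}\bigl(A(\tfrac1m\log P-\tfrac1{m'}\log P')\bigr),\\
C_0([A,A'],P)&=-\tfrac1m\operatorname{res}(A[A',\log P]).
\end{aligned}\tag{1.3}
$$
Finally, the determinant $\det P=\exp(-\partial_s\zeta(I,P,0))$ is multiplicative up to a locally determined factor ([KV], [O2]). Behind these results lies Seeley's theorem [S1] that $P^{-s}$ is again a classical ψdo.

On a manifold with boundary, the ψdo's are replaced by the algebra of Boutet de Monvel [B], and $P$ by a realization $B=(P_++G)_T$ of an elliptic problem in this calculus. The powers $B^{-s}$ do not belong to the algebra, and the statements above have been available only in part.

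Complete expansions are known for differential boundary problems (Seeley [S2]), and for differential operators with boundary conditions given by pseudodifferential projections ([GS1], Grubb [G2], Seiler [Se]). Grubb and Schrohe [GSc1] obtained them for general $A$ of class $0$, when $B$ is the Dirichlet realization of a principally scalar second-order differential operator. In these works the interior resolvent is strongly polyhomogeneous. For general pseudodifferential problems, Grubb's theory [G1] gives a finite number of terms, limited by the so-called regularity of the problem, and a continuation of the zeta function to a half-plane; see also [RS], [GG].

The residue on the Boutet de Monvel algebra is due to Fedosov, Golse, Leichtnam and Schrohe [FGLS]. Grubb and Schrohe [GSc2] found a canonical trace on singular Green operators, and showed that $C_0(A,B)$ is in general only a trace modulo local terms when $A$ has an interior part. Grubb [G3], [G4] then proved formulas of the type (1.3) and computed $C_0$, for $A$ in the Boutet de Monvel algebra and differential auxiliary operators. These results do not cover products of different complex powers. We know of no general result on the multiplicative anomaly for boundary problems, a question raised e.g. in [EVZ].

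In this paper we prove:

1. the complete expansion, for every $A$ in the calculus and for pseudodifferential realizations $B$ of any order, assuming only normality (in a sense that allows pseudodifferential projections) and a resolvent estimate;
2. the meromorphic continuation of $\operatorname{Tr}(A_1B_1^{-s_1}\cdots A_kB_k^{-s_k})$ to $\mathbb C^k$;
3. the existence of the residue and the canonical trace, together with (1.3), on an algebra containing the bounded Boutet de Monvel operators and the powers $B^{-s}$, $\operatorname{Re}s>0$, of all normal realizations with a ray of minimal growth;
4. the locality of the multiplicative anomaly for positive selfadjoint normal realizations, which need not commute.

The precise statements are in Section 2. The algebra in 3 consists of bounded operators. For factors of positive order or class, statement 2 still holds, but further polar hyperplanes may pass through the relevant points.

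The proofs rest on the following observation. At tangential frequency $\xi'$, a parameter-independent singular Green operator lives at distance $1/\langle\xi'\rangle$ from the boundary. A resolvent with $|\lambda|=\mu^m$ creates a second layer, of width $1/(\langle\xi'\rangle+\mu)$, as in the work of Vishik and Lyusternik [VL]. The transmission condition ensures that nothing happens between these scales: every normal symbol that occurs is a *sum* of symbols each living on one scale (Lemma A.2). This replaces the partial fractions used in [GSc1], [GSc2]. It leads to an algebra of operator families with $k$ parameters and $k+1$ boundary layers which contains the inverse of each of its uniformly invertible elements.

Several tools come from earlier work. We use Schulze's symbols twisted by a group action [Sch], which Seiler [Se] has applied to resolvents; his limit symbols are related to the limits in Section 3. For one parameter, our interior operators are a version of those in [GS1], cf. also Loya [Lo]. The device of composing an operator in $x'$-form with one in $y'$-form is taken from [GSc1]. The functional $\Theta$ in Section 5 is a Mellin transform of the parametric trace of Melrose [M] and Lesch and Pflaum [LP].

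## 2. Preliminaries

Let $X$ be a compact $C^\infty$ manifold of dimension $n\ge2$ with boundary $X'$, contained in a closed $n$-dimensional manifold $\widetilde X$, and let $E$ be a hermitian vector bundle over $\widetilde X$. We fix a collar $X'\times(-1,1)$ with normal coordinate $x_n$, in which $E$, its metric and the density are products. This can be arranged by conjugation with a bundle automorphism. We write $\gamma_ju=\partial_n^ju|_{X'}$, $P_+=r^+Pe^+$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\mathbb N=\{0,1,\dots\}$. The norm in the Sobolev space $H^a$ is $\|\cdot\|_a$. Orders and classes are as in [G1], which is our reference for the parameter-independent calculus.

Let $\mathcal B$ be the algebra of polyhomogeneous operators $A=P_++G$ of integer order, where $P$ has the transmission property and $G$ is a singular Green operator (s.g.o.). Let $\mathcal B_0$ consist of those of order $\le0$ and class $0$; they are bounded on $H^a$ for $a\ge0$. We say that $A$ has *normal order* $\le0$ if the symbol of $P$ and all its $x_n$-derivatives are bounded in $\xi_n$ at $x_n=0$.

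Let $P_++G\in\mathcal B$ have order $m\ge1$ and class $\le m$. We consider boundary operators
$$
T=\Pi\widetilde T,\qquad \Pi=\operatorname{diag}(\Pi_j)_{0\le j<m},\qquad \widetilde T_j=\gamma_j+\sum_{l<j}S_{jl}\gamma_l+T_j'.\tag{2.1}
$$
Here $S_{jl}$ is a classical ψdo of order $j-l$ in $E|_{X'}$, $T_j'$ is a polyhomogeneous trace operator of order $j$ and class $0$, and $\Pi_j=\Pi_j^2$ is a classical ψdo of order $0$. The realization $B=(P_++G)_T$ acts as $P_++G$ on $D(B)=\{u\in H^m\mid Tu=0\}$. We call $B$ *admissible* if $B-\lambda\colon D(B)\to L_2$ is bijective for all $\lambda\le0$, with
$$
\|(B-\lambda)^{-1}\|_{L_2\to L_2}\le C\langle\lambda\rangle^{-1}.\tag{2.2}
$$
We call an admissible $B$ *normal* if the $\Pi_j$ are bundle morphisms. Every normal boundary condition in the sense of [G1] can be written in this way, by multiplying it with right inverses of its leading coefficients. So the parameter-elliptic problems of [G1] are included, after a rotation and a shift. General $\Pi_j$ allow conditions of Atiyah–Patodi–Singer type.

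We put $R(\mu)=\mu^m(B+\mu^m)^{-1}$. The complex powers are given, for $0<\operatorname{Re}s<N$, by
$$
B^{-s}=\frac{m\,\Gamma(N+1)}{\Gamma(N-s)\Gamma(1+s)}\int_0^\infty\mu^{-ms}R(\mu)^N(I-R(\mu))\,\frac{d\mu}\mu.\tag{2.3}
$$
The factor in front of the integral is entire.

A number is *locally determined*, or *local*, if it is a sum of integrals over $X$ and $X'$ of densities with the following property. In given local coordinates, the value at a point depends only on finitely many $x$-derivatives, at that point, of finitely many homogeneous terms in the symbols of the given operators.

We can now state the results.

**Theorem 2.1.** *Let $B$ be admissible of order $m$, and let $A\in\mathcal B$ have order $\nu$ and class $r$. Put $l_0=0$ if $r=0$ and $A$ has normal order $\le0$. Otherwise let $l_0$ be the least multiple of $m$ that is $\ge\max\{\nu,r\}$. For $N>\max\{n+\nu,l_0\}/m$,*
$$
\operatorname{Tr}(A(B-\lambda)^{-N})\sim\sum_{0\le j<n+\nu-l_0}\tilde c_j(-\lambda)^{\frac{n+\nu-j}m-N}+\sum_{l\ge-l_0}\bigl(\tilde c_l'\log(-\lambda)+\tilde c_l''\bigr)(-\lambda)^{-\frac lm-N}\tag{2.4}
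$$
*as $\lambda\to\infty$ in any closed sector around $\mathbb R_-$ where (2.2) holds. The $\tilde c_j$ and $\tilde c_l'$ are local. If (2.2) holds for $\operatorname{Re}\lambda\le0$, then as $t\to0+$,*
$$
\operatorname{Tr}(Ae^{-tB})\sim\sum_{0\le j<n+\nu-l_0}c_jt^{\frac{j-n-\nu}m}+\sum_{l\ge-l_0}(c_l'\log t+c_l'')t^{\frac lm}.\tag{2.5}
$$

**Theorem 2.2.** *Let $B_1,\dots,B_k$ be admissible of orders $m_1,\dots,m_k$, and let $A_1,\dots,A_k\in\mathcal B$.*

(i) *The function*
$$
\zeta(s)=\operatorname{Tr}(A_1B_1^{-s_1}\cdots A_kB_k^{-s_k}),\tag{2.6}
$$
*defined for large $\operatorname{Re}s_j$, extends meromorphically to $\mathbb C^k$. Its poles lie on the hyperplanes $\sum_{j\in I}m_js_j=l$ with $\emptyset\ne I\subset\{1,\dots,k\}$ and $l\in\mathbb Z$. They are at most double, and simple when $I$ is a proper subset.*

(ii) *Suppose that all $A_j\in\mathcal B_0$ and all $B_j$ are normal. In the region where $\sum_{j\in I}m_j\operatorname{Re}s_j>-1$ for every $I$, the only poles are on $\sum_{j=1}^km_js_j=l$, $l=0,\dots,n$. They are simple, and their residues are local.*

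By a *word* we mean a product $A_1B_1^{-s_1}\cdots A_kB_k^{-s_k}$ with $A_j\in\mathcal B_0$, $B_j$ normal, and $\operatorname{Re}s_j>0$ or $s_j=0$. For $c\in\mathbb C/\mathbb Z$, let $\mathcal A_c$ be the span of the words with $-\sum m_js_j\equiv c$. Then $\mathcal A_c\mathcal A_{c'}\subset\mathcal A_{c+c'}$, and $\mathcal A=\sum_c\mathcal A_c$ is an algebra containing $\mathcal B_0$.

**Theorem 2.3.** *Let $Y\in\mathcal A$, and let $B$ be normal of order $m$. Then $\zeta(Y,B,s)=\operatorname{Tr}(YB^{-s})$ is meromorphic on $\mathbb C$, and*
$$
\zeta(Y,B,s)=\tfrac1{ms}\operatorname{res}Y+C_0(Y,B)+O(s).\tag{2.7}
$$

(i) *The functional $\operatorname{res}$ is independent of $B$, local, and a trace on $\mathcal A$. It vanishes on $\mathcal A_c$ for $c\ne0$, and equals the residue of [FGLS] on $\mathcal B_0$.*

(ii) *For $Y\in\mathcal A_c$ with $c\ne0$, the number $\operatorname{TR}Y=C_0(Y,B)$ is independent of $B$. It equals $\operatorname{Tr}Y$ if $Y$ is trace-class. Moreover $\operatorname{TR}[Y,Y']=0$ whenever $Y\in\mathcal A_c$, $Y'\in\mathcal A_{c'}$ and $c+c'\ne0$.*

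(iii) *For all $Y,Y'\in\mathcal A$ and normal $B,B'$ of orders $m,m'$,*
$$
\begin{aligned}
C_0(Y,B)-C_0(Y,B')&=-\operatorname{res}\bigl(Y(\tfrac1m\log B-\tfrac1{m'}\log B')\bigr),\\
C_0([Y,Y'],B)&=-\tfrac1m\operatorname{res}(Y[Y',\log B]).
\end{aligned}\tag{2.8}
$$
*The residues on the right are again defined by (2.7). They are local and independent of the auxiliary operator used there.*

**Theorem 2.4.** *Let $B_1,B_2$ be normal, selfadjoint and positive. The eigenvalues of $B_1B_2$ are positive. The zeta functions $\sum\lambda^{-s}$ formed from the eigenvalues of $B_1$, $B_2$ and $B_1B_2$ are meromorphic on $\mathbb C$ and regular at $0$, and*
$$
\log\det(B_1B_2)-\log\det B_1-\log\det B_2\quad\text{is locally determined.}\tag{2.9}
$$

A formula for (2.9) is given in (6.5). Example 6.2 shows that the boundary contributes to it.

## 3. A calculus with several boundary layers

Fix $k\ge0$, and let the parameter run in $M_k=\{\mu\in\mathbb R^k\mid0\le\mu_1\le\dots\le\mu_k\}$. The word "uniformly" refers to $\mu\in M_k$. Everything in this section may in addition depend smoothly on a parameter in a compact interval, and operators may act between different bundles.

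Put $\mu_0=0$, $\sigma_j=1+\mu_j$ and $\rho_j=\sigma_{j-1}/\sigma_j$. The map $\mu\mapsto\rho$ is a bijection of $M_k$ onto $(0,1]^k$. Let $\mathcal F=C^\infty([0,1]^k)$, regarded as an algebra of functions of $\mu$. It contains $\sigma_i/\sigma_j$ for $i\le j$. For $t>0$, the function $c_j(t)=1+(t-1)\rho_1\cdots\rho_j$ lies between $1$ and $t$, and
$$
\sigma_j(\mu/t)=c_j(t)\sigma_j/t,\qquad 1-\rho_j(\mu/t)=(1-\rho_j)/c_j(t).\tag{3.1}
$$
Hence $\alpha_tf(\mu)=f(\mu/t)$ is a smooth group action on $\mathcal F$. It is *tempered*: each seminorm of $\alpha_tf$ is bounded by a power of $t+1/t$ times a seminorm of $f$.

Let $V$ be any Fréchet space with a smooth tempered action $\alpha$. We denote by $S^d(V)$ the space of $V$-valued functions $a(x,\xi)$ for which
$$
\tilde a(x,\xi)=\alpha_{\langle\xi\rangle}^{-1}a(x,\xi)
$$
is a classical symbol of order $d$. Equivalently, $\langle\xi\rangle^{-d}\tilde a$ is a smooth function of $x$ and of the point $(1,\xi)/\langle\xi\rangle$ of the closed hemisphere. Then $a\sim\sum a_{d-j}$ with $a_{d-j}(x,t\xi)=t^{d-j}\alpha_ta_{d-j}(x,\xi)$. We call these the homogeneous terms.

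The corresponding operators form the class $\Psi^d(V)$, and they obey the usual rules, cf. [Sch, Ch. 1]:

- Asymptotic sums exist, and amplitudes can be reduced to $x$-form or $y$-form.
- Coordinate changes, adjoints, and compositions relative to a continuous equivariant product $V\times V'\to V''$ are given by the usual expansions.
- Kernels are smooth off the diagonal, and $\Psi^{-\infty}(V)$ consists of the operators with smooth $V$-valued kernels.

The scalar proofs apply, since the only new factor in the remainders, $\alpha_{\langle\xi+\eta\rangle/\langle\xi\rangle}$, grows polynomially in $\eta$.

We use charts of $\widetilde X$, not necessarily connected, that map $X$ into $\overline{\mathbb R}^n_+$ and its complement into $\mathbb R^n_-$. Near $X'$, charts and trivializations are lifted from $X'$ and preserve $x_n$. Partitions of unity are taken so fine that any four supports lie in one chart.

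The interior operators will be taken from $\Psi^d(\mathcal F)$ on $\widetilde X$. Appendix A introduces an algebra $\mathcal H$ of functions of $(\xi_n,\mu)$; for $k=0$ it consists of the smooth functions on $\mathbb R\cup\{\infty\}$. We call $q\in S^d(\mathcal F)$ *transmitting* if for every $l$ the function $\partial_{x_n}^lq(x',0,\xi',\cdot,\cdot)$ belongs to $S^d(\mathcal H)$ as a symbol in $(x',\xi')$. There are two basic examples.

(a) A $\mu$-independent classical symbol with the transmission property and normal order $\le0$ is transmitting.

(b) Let $k=1$, and let $\Lambda$ be a polynomial of degree $2m$ in $(\xi,\mu)$ with $\Lambda\ge c(\langle\xi\rangle+\mu)^{2m}$. If $a+|\alpha|\le2m$, then $\mu^a\xi^\alpha/\Lambda$ is transmitting of order $a+|\alpha|-2m$. Indeed, $(1,\xi,\mu)/(\langle\xi\rangle+\mu)$ is smooth in $(1,\xi)/\langle\xi\rangle$ and $\langle\xi\rangle/(\langle\xi\rangle+\mu)$. After the substitution $\xi_n=(\langle\xi'\rangle+\mu)t$ we get a smooth family of bounded rational functions of $t$ without real poles.

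**Lemma 3.1.** *Transmitting symbols are preserved by asymptotic summation, composition, adjoints and our coordinate changes. If $Q\in\Psi^0(\mathcal F)$ is transmitting and its principal symbol has a uniformly bounded inverse over $X$, then $Q$ has a transmitting parametrix near $X$.*

*Proof.* Asymptotic sums are treated in Lemma A.1. Pointwise products, derivatives, and linear substitutions in $\xi'$ preserve the condition, since $\mathcal H$ is an algebra invariant under $\partial_{\xi_n}$ and $\alpha_t$. The usual expansions now give the first assertion. In the elliptic case take $\psi\in C_0^\infty(\mathbb R^n)$, nonnegative and equal to $1$ on a large ball. The symbol $q^*(qq^*+\psi(\xi))^{-1}$ is transmitting, because $\mathcal H$ contains the bounded inverses of its elements. It starts the usual parametrix construction. ∎

We turn to the singular Green part. Write $i\wedge j$ and $i\vee j$ for minimum and maximum. Let $\mathcal K$ be the space of families of integral operators on $\mathbb R_+$ with kernels
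$$
g(x_n,y_n,\mu)=\sum_{i,j=0}^k\sigma_{i\wedge j}\,g_{ij}(\sigma_ix_n,\sigma_jy_n,\rho),\qquad g_{ij}\in C^\infty\bigl([0,1]^k;\mathcal S(\overline{\mathbb R}_+\times\overline{\mathbb R}_+)\bigr).\tag{3.2}
$$
The summand with indices $i,j$ is said to have *type* $(i,j)$. Its norm on $L_2(\mathbb R_+)$ is $O((\sigma_{i\wedge j}/\sigma_{i\vee j})^{1/2})$. The representation (3.2) is not unique, and $\mathcal K$ has the quotient topology. Smooth $\mathcal K$-valued functions lift to smooth families $(g_{ij})$, since completed projective tensor products preserve surjections of Fréchet spaces.

With $\delta_tu(x_n)=t^{1/2}u(tx_n)$, put $\alpha_tg(\mu)=\delta_tg(\mu/t)\delta_t^{-1}$. By (3.1), this replaces $g_{ij}$ by $c_{i\wedge j}\,g_{ij}(c_i\,\cdot,c_j\,\cdot,\rho(\mu/t))$, so the action is smooth and tempered. By Lemma B.1, $\mathcal K$ is an algebra.

Let $\beta$ be a smooth function on $X$, positive in the interior and equal to $x_n$ near $X'$. Let $\mathcal G^{-\infty}$ consist of the families with kernels
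$$
\sum_{i,j=0}^k\sigma_{i\wedge j}\,k_{ij}(x,y,\sigma_i\beta(x),\sigma_j\beta(y),\rho),\tag{3.3}
$$
where $k_{ij}$ is smooth in $(x,y,\rho)\in X\times X\times[0,1]^k$ with values in $\mathcal S(\overline{\mathbb R}_+\times\overline{\mathbb R}_+)$. With a cutoff $\chi(x_n)$ equal to $1$ near $X'$, put
$$
\mathcal G^d=\chi\Psi^d(X';\mathcal K)\chi+\mathcal G^{-\infty}.
$$
Multiplication by a test function of $x_n$ preserves $S^d(\mathcal K)$, cf. (B.2). If the function vanishes near $0$, the product has order $-\infty$ and can be written with types $(0,j)$ only. This holds because $\sigma_i^L\varphi(\sigma_ix_n)$ is smooth in $(x_n,\rho)$ for $x_n\ge c>0$, when $\varphi\in\mathcal S$. The same applies to $y_n$. Consequently a family is in $\mathcal G^d$ if and only if all its localizations are in $\Psi^d(\mathbb R^{n-1};\mathcal K)$.

For $d\in\mathbb Z$ we now define
$$
\mathcal W^d=\{Q_++G\mid Q\in\Psi^d(\widetilde X;\mathcal F)\text{ transmitting},\ G\in\mathcal G^d\}.
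$$
The pair $(Q,G)$ is called a *decomposition* of $W=Q_++G$. If $Q_++G=0$, then $Q$ is smoothing in the interior of $X$, so its homogeneous terms vanish over $X$. Its kernel is then smooth for $x\in X$, and $G\in\mathcal G^{-\infty}$. Thus $W$ determines the homogeneous terms of $Q$ over $X$ and those of $G$.

For fixed $\mu$, an element of $\mathcal W^d$ is an operator in $\mathcal B$ of order $d$ and class $0$. Conversely, $\mathcal W^d$ contains the operators in $\mathcal B$ of order $d$, class $0$ and normal order $\le0$. A family in the one-parameter class, regarded as a function of any one $\mu_j$, belongs to the $k$-parameter class. This follows from $1/\sigma_j=\rho_1\cdots\rho_j$ and Lemma A.2.

**Theorem 3.2.** *One has $\mathcal W^d\mathcal W^{d'}\subset\mathcal W^{d+d'}$, the interior part of a product being the product of the interior parts. The product is in $\mathcal G^{d+d'}$ if one factor is in the corresponding class $\mathcal G$. The space $\mathcal W^0$ is a $*$-algebra of uniformly $L_2$-bounded families. The homogeneous terms of products and adjoints are locally determined by those of the factors.*

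*Proof.* We may work in a chart. Let $Q$ be in $x$-form with symbol $q$, and let $G$ be in $y'$-form with symbol $g$. Then $Q_+G$ has the amplitude $q(x',x_n,\xi',D_n,\mu)_+\,g(y',\xi',\mu)$. Applying $\alpha_{\langle\xi'\rangle}^{-1}$ we obtain
$$
q\bigl(x',x_n/\langle\xi'\rangle,\xi',\langle\xi'\rangle D_n,\langle\xi'\rangle\mu\bigr)_+\,\tilde g(y',\xi',\mu).
$$
This is a classical $\mathcal K$-valued amplitude, by Lemmas A.1 and B.3 with $r=1/\langle\xi'\rangle$. The same lemmas show that $G^+(Q)=r^+Qe^-J$ is in $\Psi^d(\mathcal K)$, where $J$ is the reflection in $x_n=0$. Taking adjoints gives the statements for $GQ_+$ and $G^-(Q)=Jr^-Qe^+$. The first assertions now follow from Lemmas 3.1 and B.1 and the identity
$$
Q_+Q'_+=(QQ')_+-G^+(Q)G^-(Q').
$$
The homogeneous terms arise from the Taylor expansion at $r=0$, which involves only derivatives of $q$ at $x_n=0$, so they are local. Finally, $\alpha_t$ preserves the supremum over $\mu$ of the $L_2(\mathbb R_+)$ operator norm. So symbols of order $0$ satisfy the ordinary $S^0_{1,0}$ estimates uniformly, which gives the boundedness. ∎

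The main property of the calculus is the following.

**Theorem 3.3.** *If $W\in\mathcal W^0$ is invertible on $L_2(X,E)$ with uniformly bounded inverse, then $W^{-1}\in\mathcal W^0$. The homogeneous terms of $W^{-1}$ are locally determined by those of $W$. The same holds for $\Psi^0(\mathcal F)$ on a closed manifold.*

*Proof.* We shall use the following reduction twice. Let $\mathcal I$ be a $*$-ideal in $\mathcal W^0$. Suppose that $W\ge c>0$ and $WW'=I-G_1$, with $W'\in\mathcal W^0$ and $G_1\in\mathcal I$. Put
$$
V=W'^*WW'+G_1^*G_1.
$$
Since $u=WW'u+G_1u$, we have $V\ge c'>0$. Modulo $\mathcal I$ we have $V\equiv W'^*$, hence $VW\equiv(WW')^*\equiv I$. So $VW$ is a uniformly invertible element of $I+\mathcal I$, and $W^{-1}=(VW)^{-1}V$. Positivity can always be achieved by passing to $W^*W$.

1°. Let $W=Q_++G$. Apply $W(t\mu)$ to $\varphi(x)e^{itx\cdot\omega}$, with $\varphi$ supported in the interior and $|\omega|=1$, and let $t\to\infty$. The contribution from $G$ tends to $0$ in $L_2$, since its kernel is uniformly smooth in $y$ on $\operatorname{supp}\varphi$. The contribution from $Q$ is $q_0(x,\omega,\mu)\varphi e^{itx\cdot\omega}+o(1)$. Hence $q_0$ has a uniformly bounded inverse over $X$. Lemma 3.1 and Theorem 3.2 give an inverse of $W$ modulo $\mathcal G^0$. By the reduction we may assume that $W=I+G$ with $G\in\mathcal G^0$.

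2°. Apply $I+G(t\mu)$ to $\varphi(x')e^{itx'\cdot\omega}\delta_tu$ with $u\in C_0^\infty(\mathbb R_+)$. The result is
$$
\varphi e^{itx'\cdot\omega}\delta_t\bigl(I+g_0(x',\omega,\mu)\bigr)u+o(1).
$$
Hence $I+g_0$ is uniformly bounded below, and likewise its adjoint. By Lemma B.4, $(I+g_0)^{-1}-I$ is a smooth $\mathcal K$-valued function on the cosphere bundle of $X'$. We extend it by homogeneity and quantize. A Neumann series and asymptotic summation then give an inverse of $I+G$ modulo $\mathcal G^{-\infty}$.

3°. By the reduction we may assume that $G\in\mathcal G^{-\infty}$. This case is Lemma B.4 again.

The last step does not affect the homogeneous terms, and the preceding steps are local. On a closed manifold, step 2° is absent. ∎

We also need two limits of $W(t\mu)$ as $t\to\infty$, where $\mu_1>0$. Here $\rho(t\mu)$ tends to $\rho^\infty=(0,\mu_1/\mu_2,\dots,\mu_{k-1}/\mu_k)$. For $g$ as in (3.2), put
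$$
g^{\rm out}=g_{00}(x_n,y_n,\rho^\infty),\qquad g^{\rm in}=\sum_{i,j\ge1}\mu_{i\wedge j}\,g_{ij}(\mu_ix_n,\mu_jy_n,\rho^\infty).
$$
The terms with exactly one index equal to $0$ have norm $O(t^{-1/2})$ and trace $O(t^{-1})$. Moreover $\delta_t^{\pm1}\to0$ weakly. Therefore, with strong convergence of the operators and with $\operatorname{tr}_n$ denoting the trace on $L_2(\mathbb R_+)$,
$$
g(t\mu)\to g^{\rm out},\qquad\delta_t^{-1}g(t\mu)\delta_t\to g^{\rm in},\qquad\operatorname{tr}_ng(t\mu)\to\operatorname{tr}_ng^{\rm out}+\operatorname{tr}_ng^{\rm in}.\tag{3.4}
$$
For $q\in S^0(\mathcal F)$, the symbol $q(x,\xi,t\mu)$ tends to a classical symbol $q^{\rm out}$. The symbol $q(x',x_n/t,\xi',t\xi_n,t\mu)$ tends to $q_0(x',0,0,\xi_n,\mu)$ when $\xi_n\ne0$.

We test on functions with compactly supported Fourier transforms and use uniform boundedness. This shows that for $W=Q_++G\in\mathcal W^0$ the strong limits $Q^{\rm out}$, $G^{\rm out}$ and $W^{\rm out}$ of $Q(t\mu)$, $G(t\mu)$ and $W(t\mu)$ exist. It also shows that for $u\in L_2(X'\times\mathbb R_+)$,
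$$
W(t\mu)\chi\delta_tu-\chi\delta_tW^{\rm in}u\to0,\qquad W^{\rm in}=q_0(x',0,0,D_n,\mu)_++\operatorname{OP}'(g^{\rm in}).\tag{3.5}
$$
Both $W\mapsto W^{\rm out}$ and $W\mapsto W^{\rm in}$ are $*$-homomorphisms.

We call $W$ *fibred* if $W^{\rm in}$ commutes with multiplication by $C^\infty(X')$. By (3.5), this means that the symbol $g^{\rm in}$ in $x'$-form is independent of $\xi'$. The fibred families form a $*$-algebra which contains $\mathcal B_0$ and is closed under the inversion in Theorem 3.3.

## 4. The resolvent

In this section $k=1$, and $B$ is admissible of order $m$. Choose connections and put
$$
\mathsf j(\mu)u=(\mu^a\nabla^bu)_{a+b\le m},\qquad u\in H^m(X,E).
$$
If $D$ is a differential operator of order $\le m-a$, then $\mu^aD$ is a $\mu$-independent bundle morphism composed with $\mathsf j$.

**Lemma 4.1.** *There is a family $Z$ with $Z\mathsf j=I$ such that $\mu^aDZ\in\mathcal W^{a+b-m}$ for every differential operator $D$ of order $b$, when $a+b\le m$. A decomposition of $\mu^aZ$ is obtained by multiplying a fixed decomposition of $Z$ by $\mu^a$. The family $\mathsf jZ$ is fibred.*

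*Proof.* By a partition of unity it suffices to recover a function $v$ supported in a chart. Extend $v$ to $\ell v\in H^m(\mathbb R^n)$ by a finite combination of the reflections $v(x',-ix_n)$, $i=1,\dots,m$. For $|\alpha|\le m$ one has $D^\alpha\ell v=\ell_\alpha D^\alpha v$, where $\ell_\alpha$ has the same form with other coefficients. With $\Lambda=\sum_{a+|\alpha|\le m}\mu^{2a}\xi^{2\alpha}$,
$$
v=\sum_{a+|\alpha|\le m}r^+\operatorname{OP}(\mu^a\xi^\alpha/\Lambda)\,\ell_\alpha\,(\mu^aD^\alpha v).
$$
After cutoff functions are inserted, this defines $Z$. The operator $r^+Q\ell_\alpha$ is $Q_+$ plus $G^+(Q)$ composed with fixed dilations in $y_n$, and such dilations preserve $\mathcal K$. So the membership statements follow from example (b) and the proof of Theorem 3.2. The inner limits are obtained by setting $\xi'=0$ in the principal symbols, so $\mathsf jZ$ is fibred. ∎

**Lemma 4.2.** *There is a $\mathsf p\in\mathcal W^0$ such that $\mathsf p(\mu)$ is a projection onto $\mathsf j(\mu)D(B)$. If $B$ is normal, then $\mathsf p$ is fibred.*

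*Proof.* Write $\sigma=1+\mu=1/\rho$. Let $\mathcal P$ be the space of functions $\varphi(\sigma x_n,\rho)$, and $\mathcal T$ the space of functions $\psi_0(y_n,\rho)+\sigma\psi_1(\sigma y_n,\rho)$, where $\varphi,\psi_0,\psi_1\in C^\infty([0,1];\mathcal S(\overline{\mathbb R}_+))$. The group acts by $(x_n,\mu)\mapsto(tx_n,\mu/t)$, with an extra factor $t$ on $\mathcal T$. The tensor product $\mathcal P\times\mathcal T\to\mathcal K$ and the integral pairing $\mathcal T\times\mathcal P\to\mathcal F$ are continuous and equivariant.

Let $\Sigma=(1+\Delta_{X'}+\mu^2)^{1/2}$, with $\Delta_{X'}$ a nonnegative Laplacian in $E|_{X'}$. Its powers are classical parameter-dependent ψdo's, so $\Sigma^l$ has symbol in $S^l(\sigma^l\mathcal F)$ for $l\in\mathbb Z$. The same holds in a chart for the powers of $\kappa=\langle D'\rangle+\mu$. Put $U=\operatorname{diag}(\Sigma^{m-j})_{0\le j<m}$.

We first show that
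$$
U\widetilde T=\mathsf t\,\mathsf j,\quad\text{where $\mathsf t$ has local symbols in }S^0(\mathcal T).\tag{4.1}
$$
For $v$ supported in a chart and $b\le m$, the function $\kappa^{m-b}\partial_n^bv$ is obtained from $\mathsf jv$ by tangential operators with symbols in $S^0(\mathcal F)$. This is seen by dividing by $\sum_{a+|\alpha'|\le m-b}\mu^{2a}\xi'^{2\alpha'}$, as in the preceding proof. Next,
$$
\kappa^{m-l}\gamma_lv=\int_0^\infty\kappa e^{-y_n\kappa}\bigl(\kappa^{m-l}\partial_n^lv-\kappa^{m-l-1}\partial_n^{l+1}v\bigr)\,dy_n.
$$
Finally, with $S_{jj}=I$, the operator $\Sigma^{m-j}S_{jl}\kappa^{l-m}$ has symbol in $S^0(\rho^{j-l}\mathcal F)$, and $\Sigma^{m-j}T_j'\kappa^{-m}$ has symbol in $S^0(\rho^j\mathcal T)$ with $\psi_1=0$. This proves (4.1).

Let $\theta\in C_0^\infty(\mathbb R)$ equal $1$ near $0$. Patching together the local operators
$$
(\varphi_l)_{0\le l<m}\mapsto\sum_l\frac{x_n^l}{l!}\,\theta(x_n\kappa/\varepsilon)\varphi_l
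$$
gives a right inverse $K_\varepsilon$ of $(\gamma_l)_{0\le l<m}$. The family $\mathsf k=\mathsf jK_\varepsilon U^{-1}$ has local symbols in $S^0(\mathcal P)$. With $S=(S_{jl})$,
$$
C=\mathsf t\mathsf k=USU^{-1}+UT'K_\varepsilon U^{-1}\in\Psi^0(X';\mathcal F).
$$
The first term is triangular with identities on the diagonal, so it is uniformly invertible. In the second term, the integrations in $y_n$ have the form
$$
\rho^{j+1}\int_0^\infty\psi_0(\rho y)\,y^l\,\theta(y/\varepsilon)\,dy,
$$
so all its symbol seminorms are $O(\varepsilon)$. Fix $\varepsilon$ so small that $C$ is uniformly invertible. Then $C^{-1}\in\Psi^0(X';\mathcal F)$ by Theorem 3.3.

The operator $K=K_\varepsilon U^{-1}C^{-1}U$ satisfies $\widetilde TK=I$. Hence $I-KT$ is a projection of $H^m$ onto $D(B)$, and we can take
$$
\mathsf p=\mathsf j(I-KT)Z=\bigl(I-\mathsf k\,C^{-1}\,U\Pi U^{-1}\,\mathsf t\bigr)\,\mathsf jZ\in\mathcal W^0.
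$$

The inner limit of $\mathsf kC^{-1}U\Pi U^{-1}\mathsf t$ is the composition of the values of the factors at $\rho=0$, where the part $\psi_0$ of $\mathsf t$ is omitted. For fixed $\xi'$ and $\mu\to\infty$, the symbols of $\kappa/\mu$ and $\Sigma/\mu$ tend to $1$. Every tangential derivative, and every $S_{jl}$ with $l<j$, comes with a negative power of $\mu$. So the limits of $\mathsf k$ and $\mathsf t$ are independent of $\xi'$, while $C\to I$ and $U\Pi U^{-1}\to\Pi$. If $\Pi$ is a bundle morphism, $\mathsf p$ is therefore fibred. ∎

**Theorem 4.3.** *The family $(B+\mu^m)^{-1}$ belongs to $\mathcal W^{-m}$. It has a decomposition which, multiplied by $\mu^m$, is a decomposition of $R$ in $\mathcal W^0$. The homogeneous terms are locally determined by those of $P$, $G$ and the entries of (2.1). Moreover $R^{\rm out}=I$, and $R$ is fibred if $B$ is normal.*

*Proof.* The operator $Z(0)\in\mathcal B$ has order $-m$ and class $0$, so $(P_++G)Z(0)$ has order and class $0$. Since $P_++G=(P_++G)Z(0)\mathsf j(0)$, we have
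$$
P_++G+\mu^m=\mathsf b\,\mathsf j,
$$
with $\mathsf b$ independent of $\mu$, of order and class $0$.

By the open mapping theorem, $\|u\|_m\le C\|Bu\|_0$ on $D(B)$. Together with (2.2) and interpolation, this shows that $\mathsf j(B+\mu^m)^{-1}$ is uniformly bounded on $L_2$. It is a right inverse of $\mathsf b\mathsf p$, so $\mathsf b\mathsf p\mathsf p^*\mathsf b^*\ge c>0$. It is also the only right inverse of $\mathsf b$ with range in $\mathsf jD(B)$. Hence, by Theorem 3.3,
$$
\mathsf j(B+\mu^m)^{-1}=\mathsf p\mathsf p^*\mathsf b^*(\mathsf b\mathsf p\mathsf p^*\mathsf b^*)^{-1}\in\mathcal W^0.\tag{4.2}
$$
Composition with $Z$ gives the statements on decompositions. All steps are local on the level of homogeneous terms, and the result does not depend on the auxiliary choices. If $B$ is normal, then (4.2) is fibred, and $R$ is one of its components. Finally $B^{-1}R=B^{-1}-(B+\mu^m)^{-1}$, so $B^{-1}R^{\rm out}=B^{-1}$ and $R^{\rm out}=I$. ∎

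In particular, $B^{-1}\in\mathcal B$ has order $-m$ and class $0$.

**Corollary 4.4.** *The family $I-R$ has a decomposition with $Q^{\rm out}=0$ and $G^{\rm out}=0$. For $0\le a<\frac12$ and $\mu\ge1$,*
$$
\|(I-R(\mu))u\|_0\le C\mu^{-a}\|u\|_a.\tag{4.3}
$$
*For $0\le a,b<\frac12$, the family $B^{-s}\colon H^a\to H^b$ is holomorphic in $m\operatorname{Re}s>b-a$.*

*Proof.* For any decomposition of $I-R$ we have $Q^{\rm out}_++G^{\rm out}=0$. Thus $Q^{\rm out}$ has order $-\infty$ over $X$ and is transmitting. We subtract $(Q^{\rm out},G^{\rm out})$ from the decomposition.

The interior symbol now contains the factor $\langle\xi\rangle/(\langle\xi\rangle+\mu)$. So $\mu^aQ$ is uniformly of order $a$, and $e^+$ is bounded on $H^a$. In the singular Green symbol, $g_{00}$ vanishes at $\rho=0$. Hence the terms of types other than $(1,1)$ satisfy the symbol estimates in operator norm with the extra factor
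$$
\bigl(\langle\xi'\rangle/(\langle\xi'\rangle+\mu)\bigr)^{1/2}\le(\langle\xi'\rangle/\mu)^a.
$$
The term of type $(1,1)$, multiplied by $y_n^a$, satisfies them with the factor $\mu^{-a}$. Hardy's inequality $\|y_n^{-a}u\|_0\le C\|u\|_a$ now gives (4.3).

Since $R\colon L_2\to H^b$ has norm $O(\mu^b)$ for $\mu\ge1$, the last assertion follows from (2.3) and (4.3). ∎

## 5. Trace expansions and zeta functions

Let $W=Q_++G\in\mathcal W^d$. Take a partition of unity $\varphi_i$ and cutoffs $\psi_i$ equal to $1$ near $\operatorname{supp}\varphi_i$, and place the charts disjointly in $\mathbb R^n$. Let $q$ and $g$ be the symbols, in $x$-form, of $\sum\varphi_iQ\psi_i$ and $\sum\varphi_iG\psi_i$. Put $a=\operatorname{tr}q$ and $a'=\operatorname{tr}\operatorname{tr}_ng$. These are symbols in $S^d(\mathcal F)$, in $n$ and $n-1$ variables respectively (Lemma B.1). If $d<-n$, then
$$
\operatorname{Tr}W(\mu)=\int_{\mathbb R^n_+}\!\int a(x,\xi,\mu)\,\bar d\xi\,dx+\iint a'(x',\xi',\mu)\,\bar d\xi'dx',\tag{5.1}
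$$
where $\bar d\xi=(2\pi)^{-n}d\xi$ and $\bar d\xi'=(2\pi)^{1-n}d\xi'$.

For $f\in\mathcal F$ and $z\in\mathbb C^k$ we define the Mellin transform
$$
\mathcal Mf(z)=\int_{M_k}\mu_1^{-z_1}\cdots\mu_k^{-z_k}f(\mu)\,\frac{d\mu_1}{\mu_1}\cdots\frac{d\mu_k}{\mu_k}
$$
in the following way. Divide $M_k$ into the regions $M_{k,h}$, $0\le h\le k$, where exactly $h$ of the $\mu_j$ are $\le1$. On $M_{k,h}$, use as coordinates the consecutive ratios $t_1,\dots,t_k\in[0,1]$ in the chain $\mu_1\le\dots\le\mu_h\le1\le\mu_{h+1}\le\dots\le\mu_k$. Then $\rho$ is a smooth function of $t\in[0,1]^k$, and
$$
\mu_1^{-z_1}\cdots\mu_k^{-z_k}=\prod_{j\le h}t_j^{-(z_1+\dots+z_j)}\prod_{j>h}t_j^{z_j+\dots+z_k}.
$$
By Taylor expansion in $t$, the integral over $M_{k,h}$ continues meromorphically, continuously in $f$, with simple poles on
$$
z_1+\dots+z_j\in\mathbb N\quad(j\le h),\qquad z_j+\dots+z_k\in-\mathbb N\quad(j>h).\tag{5.2}
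$$
We let $\mathcal Mf$ be the sum of these continuations.

Write $w=z_1+\dots+z_k$. For large $\operatorname{Re}w$ we put
$$
\Theta(W,z)=\int_{\mathbb R^n_+}\!\int\langle\xi\rangle^{-w}\mathcal M\tilde a(x,\xi,z)\,\bar d\xi\,dx+\iint\langle\xi'\rangle^{-w}\mathcal M\tilde a'(x',\xi',z)\,\bar d\xi'dx'.\tag{5.3}
$$
This is the Mellin transform of the right-hand side of (5.1) whenever the integrals converge absolutely.

**Lemma 5.1.** *The function $\Theta(W,z)$ extends meromorphically to $\mathbb C^k$. Its poles are those of $\mathcal M\tilde a$ and $\mathcal M\tilde a'$, together with one further order of pole on each hyperplane $w=l\in n+d-\mathbb N$. At generic points of a hyperplane $w=l$ the following holds.*

(i) *The coefficient of a double pole is local. If $\mathcal M\tilde a$ and $\mathcal M\tilde a'$ are regular on $w=l$, the pole is simple and its residue is local.*

(ii) *If the residues of $\mathcal M\tilde a$ and $\mathcal M\tilde a'$ on $w=0$ are independent of $\xi$ and $\xi'$, then the pole on $w=0$ is simple and its residue is local.*

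*Proof.* Let $b(\xi,z)$ be a holomorphic family of classical symbols of order $d$ on $\mathbb R^{n'}$. In polar coordinates one sees that $\int\langle\xi\rangle^{-w}b\,\bar d\xi$ is meromorphic, with simple poles at $w=l\in n'+d-\mathbb N$. The residue is the integral over the unit sphere of the term of degree $-n'$ in $\langle\xi\rangle^{-l}b$. After multiplication by the linear forms in (5.2), this applies to (5.3), and it gives the continuation and (i).

In (ii), write the Mellin transform as $c(x,z)/w+b(x,\xi,z)$ with $c$ and $b$ holomorphic. The function
$$
\int_{\mathbb R^{n'}}\langle\xi\rangle^{-w}\,\bar d\xi=(4\pi)^{-n'/2}\,\Gamma\bigl(\tfrac{w-n'}2\bigr)\big/\Gamma\bigl(\tfrac w2\bigr)
$$
is regular at $w=0$, so the pole is simple. Being independent of $\xi$, the residue $c$ can be read off from the principal symbol, so it is local. ∎

*Proof of Theorem 2.1.* Put $N_0=l_0/m$ and $N'=N-N_0\ge1$. Then
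$$
A(B+\mu^m)^{-N}=\mu^{-mN'}W,\qquad W=AB^{-N_0}(I-R)^{N_0}R^{N'}\in\mathcal W^{d},\quad d=\nu-l_0.
$$
By Theorem 4.3, $W$ has a decomposition which is $\mu^{mN'}$ times one of order $d-mN'<-n$. Hence (5.1) holds, and
$$
|\tilde a|\le C\langle\xi\rangle^d\min(1,\mu)^{mN'},
$$
with the same estimate for $\tilde a'$. So the Mellin transform of $\operatorname{Tr}W$ converges for $\max\{0,n+d\}<\operatorname{Re}z<mN'$ and equals $\Theta(W,z)$. In $\operatorname{Re}z<mN'$, the functions $\mathcal M\tilde a$ and $\mathcal M\tilde a'$ have poles only in $-\mathbb N$. By Lemma 5.1, $\Theta$ has in this half-plane simple poles with local residues at the positive integers $\le n+d$, and at most double poles in $-\mathbb N$.

The continuation of an expression (5.3) is bounded in vertical strips for $|\operatorname{Im}z|\ge1$. Moreover $z\mathcal Mf=\mathcal M(\mu\partial_\mu f)$, and $\mu\partial_\mu$ preserves $\mathcal F$. So $\Theta$ decreases rapidly in vertical strips. Mellin inversion and a shift of the contour now give (2.4) on $\mathbb R_-$.

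Applied to $e^{-i\theta}B$, with $\theta$ as a smooth parameter, the argument gives the expansion uniformly in the sector. By holomorphy, the coefficients are the same on all rays [GS1, Lemma 2.3]. The expansion (2.5) follows by inserting (2.4) in the Cauchy integral for $e^{-tB}$, as in [GS2, Sect. 2]. ∎

*Proof of Theorem 2.2.* (i) Replacing $A_j$ by $A_jB_j^{-N_0}$ and $s_j$ by $s_j-N_0$, with $N_0$ large, we may assume that $A_j\in\mathcal B_0$. For $N>n$ put
$$
W(\mu)=\prod_{j=1}^kA_jR_j(\mu_j)^N(I-R_j(\mu_j)).
$$
For $\mu\ge1$, the operator $R_j^N=\mu^{m_jN}B_j^{-N}(I-R_j)^N$ has norm $O(1)$ on $L_2$ and norm $O(\mu^{m_jN})$ into $H^{m_jN}$. Its trace norm is therefore $O(\mu^n)$. For $\mu\le1$ the trace norm is $O(\mu^{m_jN})$. So for $n/m_j<\operatorname{Re}s_j<N$, formula (2.3) expresses $\zeta(s)$ as an entire function times the Mellin transform of $\operatorname{Tr}W$ over $\mathbb R_+^k$, with $z_j=m_js_j$.

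Divide $\mathbb R_+^k$ into $k!$ sectors according to the ordering of the $\mu_j$. On each sector, after relabelling the parameters, $W\in\mathcal W^0$. We decompose the factors $R_j$ as in Theorem 4.3 and the factors $I-R_j$ as in Corollary 4.4. For each subset $I$, the resulting decomposition of $W$ is $\prod_{j\in I}\mu_j^{m_jN}$ times one of order $-N\sum_{j\in I}m_j$. Thus (5.1) holds, and
$$
|\tilde a|,\ |\tilde a'|\le C\prod_j\min(1,\mu_j)^{m_jN}.\tag{5.4}
$$
All integrals converge absolutely, so $\zeta(s)$ is an entire function times the sum of the functions $\Theta(W,z)$ over the sectors. Now (i) follows from (5.2) and Lemma 5.1.

(ii) Consider a hyperplane $\sum_{j\in I}m_js_j=l\ge0$ with $I$ a proper subset. After a cyclic permutation we may assume that $k\notin I$. For large $\operatorname{Re}s_k$, the operator $B_k^{-s_k}$ is trace-class from $L_2$ to $H^{1/4}$. By Corollary 4.4, the product of the remaining factors is holomorphic from $H^{1/4}$ to $L_2$ when all $\operatorname{Re}s_j>-\delta$, for some $\delta>0$. So $\zeta$ is holomorphic in an open set that meets the hyperplane. The hyperplane is therefore not part of the polar divisor. Similarly, the hyperplanes $w=l>n$ meet the region where (5.3) converges, if $N$ is large. This leaves the hyperplanes $w=l$ with $0\le l\le n$.

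By (5.4), the region $M_{k,k}$ produces no pole of $\mathcal M\tilde a$ or $\mathcal M\tilde a'$ on these hyperplanes. For $l\ge1$ we can thus apply Lemma 5.1(i).

For $l=0$ the region $M_{k,0}$ contributes. Its residues are continued integrals, over the ratios of the $\mu_j$, of the limits of $a(x,\xi,t\mu)$ and $a'(x',\xi',t\mu)$ as $t\to\infty$. Since $W$ has a factor $I-R_j$, both $W$ and its interior part have outer limit $0$. Hence also $G^{\rm out}=0$. The first limit is therefore $0$, and by (3.4) the second is $\operatorname{tr}\operatorname{tr}_ng^{\rm in}$. This is independent of $\xi'$ because $W$ is fibred. So Lemma 5.1(ii) applies.

We have shown that the poles are simple, with residues that are local at generic points. The residue is holomorphic along the hyperplane in the stated region. Its values and derivatives at the remaining points are Cauchy integrals of generic values, so they are local too. ∎

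For one parameter we need some more information.

**Lemma 5.2.** *Let $k=1$ and $W\in\mathcal W^0$. For $p>2n$ and $n<\operatorname{Re}z<p$,*
$$
z(z-1)\cdots(z-p+1)\,\Theta(W,z)=\int_0^\infty\mu^{p-z}\operatorname{Tr}\partial_\mu^pW(\mu)\,\frac{d\mu}\mu.\tag{5.5}
$$
*Hence $\Theta$ is independent of the decomposition and vanishes on commutators in $\mathcal W^0$. If also $\mu\partial_\mu W\in\mathcal W^0$, then $\Theta(\mu\partial_\mu W,z)=z\Theta(W,z)$.*

*If $W$ is fibred, and $W(0)$ and $W^{\rm out}$ are bundle morphisms, then $\Theta(W,z)$ has at most a simple pole at $0$, with local residue.*

*Proof.* The derivative $\partial_\mu$ preserves $\mathcal F$ and $\mathcal K$ and lowers the order of symbols by one, while $\mu^p\partial_\mu^p$ preserves the order. So (5.1) applies to $\partial_\mu^pW$, and the integrals converge absolutely. This gives (5.5). The rule for $\mu\partial_\mu$ follows by comparing (5.5) for $p$ and $p+1$. In each term of the Leibniz formula for $\partial_\mu^p(W_1W_2)$, one factor is trace-class and the other is bounded. Hence $\Theta$ vanishes on commutators.

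In the last assertion, $Q(0)$ and $Q^{\rm out}$ differ from bundle morphisms by operators whose kernels are smooth for $x\in X$. Extend these kernels to smoothing operators $S_0$ and $S_\infty$ on $\widetilde X$. Subtract $\rho S_0+(1-\rho)S_\infty$ from $Q$, and add its truncation to $G$. Then $G(0)=G^{\rm out}=0$, and over $X$ the symbols $a$ and $a'$ are independent of the covariables at $\mu=0$ and at $\mu=\infty$. Since $\operatorname{Res}_{z=0}\mathcal Mf=f(\infty)-f(0)$, Lemma 5.1(ii) applies. ∎

**Remark 5.3.** Theorem 2.1 applies to the Stokes operator $\mathcal S$ with no-slip condition on a smooth bounded domain in $\mathbb R^n$. The Leray projection $\mathbb P$ belongs to $\mathcal B_0$, and $G=\Delta\mathbb P-\mathbb P\Delta$ is an s.g.o. of order and class $2$ [GSo]. By [LLP, Theorem 1],
$$
\|Gu\|_0^2\le(\tfrac12+\varepsilon)\|\Delta u\|_0^2+C_\varepsilon\|\nabla u\|_0^2\quad\text{on }H^2\cap H^1_0.
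$$
So for large $c$, the Dirichlet realization $B$ of $-\Delta+G+c$ satisfies (2.2) for $\operatorname{Re}\lambda\le0$. It extends $\mathcal S+c$. Hence $\operatorname{Tr}e^{-t\mathcal S}=e^{ct}\operatorname{Tr}(\mathbb Pe^{-tB})$ has a complete expansion (2.5), with $m=2$ and $\nu=l_0=0$.

## 6. The canonical trace and the determinant

*Proof of Theorem 2.3.* All the functionals are defined by (2.7) in terms of the operator $Y$ itself, and they are linear. So it suffices to consider words.

Let $w^0=\sum m_js_j$ for the exponents of the word or words under consideration. We insert further factors $B^{-s}$, $B'^{-s'}$, whose exponents vary near $0$. By Theorem 2.2(ii), the resulting function (2.6) has the form
$$
h/(w-w^0)\tag{6.1}
$$
near this point, with $h$ holomorphic. On $w=w^0$ the function $h$ is local, and it vanishes there if $w^0\notin\mathbb Z$. The exponents in $Y$ and $Y'$ are kept fixed from now on. The restriction to one extra variable is $\zeta(Y,B,s)$, which is therefore meromorphic and satisfies (2.7).

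First write
$$
\operatorname{Tr}(YB^{-s}B'^{-s'})=\frac{h(s,s')}{ms+m's'}.
$$
Setting $s'=0$ or $s=0$ shows that $\operatorname{res}Y=h(0,0)$ for both $B$ and $B'$. It also gives $C_0(Y,B)=\partial_sh(0,0)/m$ and $C_0(Y,B')=\partial_{s'}h(0,0)/m'$. Therefore
$$
C_0(Y,B)-C_0(Y,B')=\frac d{dt}\,h(t/m,-t/m')\Big|_{t=0}.\tag{6.2}
$$

Next write
$$
\operatorname{Tr}(YB^{-s'}Y'B^{-s})=\frac{h_1(s,s')}{m(s+s')}.
$$
The restrictions to $s'=0$ and $s=0$ are the zeta functions of $YY'$ and $Y'Y$. Hence $\operatorname{res}(YY')=\operatorname{res}(Y'Y)$, and
$$
C_0([Y,Y'],B)=\frac1m\frac d{dt}\,h_1(t,-t)\Big|_{t=0}.\tag{6.3}
$$
The right-hand sides of (6.2) and (6.3) are derivatives along the hyperplane. They are local, and they vanish if $w^0\notin\mathbb Z$.

By Corollary 4.4, $\log B=-\partial_sB^{-s}|_{s=0}$ maps $H^a$ to $H^b$ for $0\le b<a<\frac12$. Append one more factor $B_0^{-s_0}$, with $B_0$ normal of order $m_0$. By (6.1), for $t$ near $0$, the functions
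$$
\operatorname{Tr}(YB^{-t/m}B'^{t/m'}B_0^{-s_0})\quad\text{and}\quad\operatorname{Tr}(YB^tY'B^{-t}B_0^{-s_0})
$$
have simple poles at $s_0=0$, with residues $h(t/m,-t/m')/m_0$ and $h_1(t,-t)/m_0$. Differentiation at $t=0$ turns (6.2) and (6.3) into (2.8).

If $Y$ is trace-class, then $\operatorname{Tr}(YB^{-s})\to\operatorname{Tr}Y$ as $s\to0+$, since $B^{-s}\to I$ strongly. Finally, let $Y\in\mathcal B_0$, and take for $B$ the Dirichlet realization of a positive Laplacian. For this choice, [GSc1] shows that the residue in (2.7) is that of [FGLS]. ∎

We turn to determinants. On a closed manifold one can deform a product by means of complex powers of one factor. For boundary problems such a deformation leaves the calculus, so we shall deform the spectral parameter instead.

Let $B_1,B_2$ be as in Theorem 2.4, of orders $m_1,m_2$. For $\mu>0$ and $0\le t\le1$, put
$$
H=\begin{pmatrix}H_1&0\\0&H_2\end{pmatrix},\quad H_i=\mu^{-m_i}B_i,\qquad C_t=\begin{pmatrix}t&t-1\\1-t&t\end{pmatrix},\qquad\mathsf m=\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix}.
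$$

**Lemma 6.1.** *The inverse $V_t=(H+C_t)^{-1}$ exists. Extended by $V_t(0)=0$, it is a fibred element of $\mathcal W^0$ depending smoothly on $t$, with $V_t^{\rm out}=C_t^{-1}$.*

*Proof.* We first show that $H+C_t$ is uniformly bounded below. For $\mu\le1$ this follows from $\operatorname{Re}(H+C_t)\ge H\ge c>0$.

Let $\mu\ge1$. Suppose that $u=(u_1,u_2)$ has norm $1$ and that $f=(H+C_t)u$ has norm $\delta\le\frac12$. Then $\|Hu\|_0\le2$, so interpolation gives $\|u\|_{1/4}\le C\mu^{1/4}$. The real part of $(f,u)$ gives $\|H^{1/2}u\|_0^2+t\le\delta$.

For $L\ge1$ let $F=(I+H_2/L)^{-1}=R_2(L^{1/m_2}\mu)$. Apply $F$ to the equation $(1-t)u_1=f_2-tu_2-H_2u_2$, and use (4.3) for $I-F$. We obtain
$$
\|Fu_1\|_0\le4\delta+2(L\delta)^{1/2},\qquad\|(I-F)u_1\|_0\le CL^{-1/(4m_2)}.
$$
If $L$ is fixed large and $\delta$ is small enough, then $\|u_1\|_0\le\frac12$. Likewise $\|u_2\|_0\le\frac12$, which is impossible. Hence $\delta$ is bounded below. The same argument applies to the adjoint, so $V_t$ exists and is uniformly bounded.

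Let $R=(H+I)^{-1}=\operatorname{diag}(R_1,R_2)$. The family $(H+C_t)R=I-R+C_tR$ is a fibred element of $\mathcal W^0$ with outer limit $C_t$. It equals $I$ at $\mu=0$, and its inverse $I+(I-C_t)V_t$ is uniformly bounded. Since $V_t=R(I-R+C_tR)^{-1}$, the lemma follows from Theorem 3.3. ∎

*Proof of Theorem 2.4.* Put $\dot C=dC_t/dt$. Since $\mu\partial_\mu H=-\mathsf mH=-H\mathsf m$,
$$
\mu\partial_\mu V_t=(I-V_tC_t)\,\mathsf m\,V_t,\qquad\partial_t(V_tC_t)=V_t\dot C\,(I-V_tC_t).
$$
Lemma 5.2 therefore gives
$$
\partial_t\Theta(\mathsf mV_tC_t,z)=\Theta(\mu\partial_\mu V_t\dot C,z)=z\,\Theta(V_t\dot C,z).
$$

We compute $\Theta(\mathsf mV_tC_t,z)$ at the end points. For $t=1$ we have $V_1C_1=\operatorname{diag}(R_1,R_2)$. For $t=0$ and $m=m_1+m_2$, the diagonal entries of $V_0C_0$ are $\mu^m(B_2B_1+\mu^m)^{-1}$ and $\mu^m(B_1B_2+\mu^m)^{-1}$. The operators $B_1^{-1}B_2^{-1}$ and $B_2^{-1}B_1^{-1}$ have the same eigenvalues, with multiplicities, as the positive operator $B_1^{-1/2}B_2^{-1}B_1^{-1/2}$. They map $L_2$ into $H^m$, so by Weyl's inequality $\zeta(B_1B_2,s)=\sum\lambda^{-s}$ converges for $\operatorname{Re}s>n/m$.

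Now use (5.5), Lidskii's theorem, and the formula
$$
\mathcal M\Bigl(\frac{\mu^m}{\lambda+\mu^m}\Bigr)(z)=\frac{\pi\lambda^{-z/m}}{m\sin(\pi z/m)}.
$$
Integration in $t$ gives
$$
\sum_{i=1}^2\frac{\pi\,\zeta(B_i,z/m_i)}{\sin(\pi z/m_i)}-\frac{\pi\,\zeta(B_1B_2,z/m)}{\sin(\pi z/m)}=z\int_0^1\Theta(V_t\dot C,z)\,dt.\tag{6.4}
$$
Each of the three terms on the left is $\Theta$ of a family to which the last part of Lemma 5.2 applies. So the three zeta functions are meromorphic and regular at $0$. The same part of the lemma applies to $V_t\dot C$. Comparing the constant terms at $z=0$ in (6.4), we find
$$
\log\det(B_1B_2)-\log\det B_1-\log\det B_2=\int_0^1\operatorname*{Res}_{z=0}\Theta(V_t\dot C,z)\,dt,\tag{6.5}
$$
and the right-hand side is local. ∎

**Example 6.2.** Let $X=[-1,1]\times Y$ with $Y$ closed, and let $S=1+\Delta_Y$. Let $B_1$ and $B_2$ be the Dirichlet and Neumann realizations of $-\partial_x^2+S$. Then
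$$
\det(B_1B_2)=2^{\zeta(S,0)}\det B_1\,\det B_2.\tag{6.6}
$$

To see this, fix an eigenvalue $\kappa^2$ of $S$. Put $\omega=(\kappa^2+\mu^2)^{1/2}$, $\omega_\pm=(\kappa^2\pm i\mu^2)^{1/2}$, $s_\pm=\sinh\omega_\pm$ and $c_\pm=\cosh\omega_\pm$. Separating even and odd solutions, one finds that on this mode the Fredholm determinant of $I+H^{-1}C_t$ is $D_t/\sinh^22\kappa$ for $t=0,1$, where
$$
D_1=\sinh^22\omega,\qquad D_0=(\omega_+s_+c_-+\omega_-s_-c_+)\Bigl(\frac{s_+c_-}{\omega_+}+\frac{s_-c_+}{\omega_-}\Bigr).
$$
The left-hand side of (6.4) is $z$ times the sum over $\kappa$ of the Mellin transforms of
$$
\log\frac{D_1}{D_0}=2(2\omega-\omega_+-\omega_-)+\log\frac{4\omega_+\omega_-}{(\omega_++\omega_-)^2}+O(e^{-c(\kappa+\mu)}).
$$
The first term gives $4(1-\cos\frac{\pi z}4)\,\mathcal M(\langle\mu\rangle)(z)\,\zeta(S,\frac{z-1}2)$, which is regular at $0$. The remainder vanishes at $\mu=0$ and gives no pole there either. The second term is a function of $\mu/\kappa$ that goes from $0$ to $\log2$, so it gives the residue $\zeta(S,0)\log2$. This proves (6.6).

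For the round sphere $Y=S^2$ one has $\zeta(S,0)=-\frac23$. The anomaly vanishes when both factors have the same boundary condition, so here it comes entirely from the boundary.

## Appendix A. The structure of the normal symbols

For $(\tau,\mu)\in\mathbb R\times M_k$ put $t_j=\tau/\sigma_j$, regarded as a point of the circle $\mathbb RP^1=\mathbb R\cup\{\infty\}$. We compactify $\mathbb R\times M_k$ by the following charts.

- $\mathrm I_j$, $0\le j\le k$. The coordinates are $(t_j,\rho)\in\mathbb RP^1\times[0,1]^k$, with $t_j\ne0$ if $j>0$, and $t_j\ne\infty$ if $j<k$.
- $\mathrm{II}_j$, $1\le j\le k$. The coordinates are $u=1/t_{j-1}$, $v=t_j$, and the $\rho_i$ with $i\ne j$. Here $|u|,|v|<1$ and $uv=\rho_j\ge0$.

The chart $\mathrm{II}_j$ describes the frequencies between $\sigma_{j-1}$ and $\sigma_j$. It consists of two quadrants, corresponding to $\tau>0$ and $\tau<0$, which meet at $u=v=0$. We call these meeting sets, and the set $t_k=\infty$, the *junctions*.

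Let $\mathcal H^\flat$ be the Fréchet algebra of functions that are smooth in all charts, up to the junctions from either side. Let $\mathcal H$ be the closed subalgebra in which the two Taylor series agree at every junction. This agreement is the transmission condition.

In each chart, every $t_i$ is a smooth $\mathbb RP^1$-valued function, given by the same monomial on both sides. So $\mathcal H$ contains all smooth functions of $(t_0,\dots,t_k,\rho)$. If $f\in\mathcal H$ has a bounded pointwise inverse, that inverse is in $\mathcal H$. The derivative $\partial_\tau$ preserves $\mathcal H$, since it equals $\rho_1\cdots\rho_j\partial_{t_j}$ in $\mathrm I_j$ and $\rho_1\cdots\rho_{j-1}u(v\partial_v-u\partial_u)$ in $\mathrm{II}_j$. The action $\alpha_tf(\tau,\mu)=f(\tau/t,\mu/t)$ replaces $t_j$ by $t_j/c_j(t)$. By (3.1), it is the flow of a smooth vector field with the same expression on both sides of the junctions. It is therefore a smooth tempered action on $\mathcal H^\flat$ and on $\mathcal H$.

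**Lemma A.1.** *Let $q\in S^d(\mathcal F)$ on $\mathbb R^n$, and put*
$$
b=\langle\xi'\rangle^{-d}q(x,\xi',\langle\xi'\rangle\tau,\langle\xi'\rangle\mu).
$$
*Then $\langle\tau\rangle^{-d}b$ is a smooth $\mathcal H^\flat$-valued function of $x$ and $(1,\xi')/\langle\xi'\rangle$. For every derivative $D$ in these variables, and $d_+=\max\{d,0\}$,*
$$
|\partial_\tau^l\partial_\rho^\gamma Db|\le C\langle\tau\rangle^{d_++|\gamma|-l}.\tag{A.1}
$$
*A symbol with an asymptotic expansion in transmitting symbols is transmitting.*

*Proof.* For $\xi=(\xi',\langle\xi'\rangle\tau)$ we have $\langle\xi\rangle=\langle\xi'\rangle\langle\tau\rangle$. So $\langle\tau\rangle^{-d}b$ is a smooth function of $x$, $(1,\xi')/\langle\xi'\rangle$, $(1,\tau)/\langle\tau\rangle$, and the quantities
$$
1-\rho_j(\mu/\langle\tau\rangle)=\frac{1-\rho_j}{1+(\langle\tau\rangle-1)\rho_1\cdots\rho_j}.
$$
For $|\tau|\ge1$ the denominator is $1+e|t_j|$, where $e$ is a positive smooth function of $1/|\tau|$. Hence all these functions are in $\mathcal H^\flat$. The displayed quotient is uniformly a symbol of order $0$ in $\tau$, and each $\rho$-derivative raises its order by at most one. This gives (A.1).

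Finally, $1/\langle\tau\rangle$ vanishes at every junction. If $d=-N$, the Taylor series of $b$ at the junctions therefore vanish below order $N$, on both sides. Apply this to the remainders in an asymptotic expansion and to their $x_n$-derivatives. It follows that the two Taylor series agree to every order. ∎

Below, $\Omega$ denotes a compact manifold with corners, whose points are auxiliary parameters.

**Lemma A.2.** *Every $f\in C^\infty(\Omega;\mathcal H)$ can be written*
$$
f=\sum_{j=0}^kf_j(\tau/\sigma_j,\rho),\qquad f_j\in C^\infty(\Omega\times\mathbb RP^1\times[0,1]^k).\tag{A.2}
$$
*In particular, $f$ satisfies (A.1) with $d=0$.*

*Proof.* There is a partition of unity subordinate to the charts, consisting of smooth functions of $(t_0,\dots,t_k)$. A function with compact support in $\mathrm I_j$ already has the form $f_j(t_j,\rho)$. So let $f$ have compact support in $\mathrm{II}_j$.

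Let $\sum c_{ab}u^av^b$ be its Taylor series at the junction; the $c_{ab}$ are smooth in the remaining variables. By Borel's lemma there are smooth functions $F$ and $G$ with
$$
F(u,\rho)\sim\sum_{a\ge b}c_{ab}u^{a-b}\rho_j^b,\qquad G(v,\rho)\sim\sum_{a<b}c_{ab}v^{b-a}\rho_j^a.
$$
Let $\theta\in C_0^\infty((-1,1))$ equal $1$ near $0$. Since $\rho_j=uv$, the function
$$
h=f-\theta(u)\theta(v)(F+G)
$$
is flat at the junction from both sides, and has compact support in $\mathrm{II}_j$.

We have $\theta(u)\theta(v)F=\theta(u)F-(1-\theta(v))\theta(u)F$. The first term is a smooth function of $(t_{j-1},\rho)$. The second is a smooth function of $(t_j,\rho)$, since $u=\rho_j/v$ and $v$ stays away from $0$. The term with $G$ is treated in the same way.

It remains to split $h=\theta(v/u)h+(1-\theta(v/u))h$. The first part equals $\theta(\rho_j/u^2)\,h(u,\rho_j/u)$. On its support $|v|\le|u|$. Each derivative in $(u,\rho)$ costs a finite power of $1/|u|$, which the flatness absorbs. So this part is a smooth function of $(t_{j-1},\rho)$. Symmetrically, the second part is a smooth function of $(t_j,\rho)$.

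The estimates follow from (A.2), since $\tau/\sigma_j=\rho_1\cdots\rho_j\tau$. ∎

## Appendix B. Compositions and inverses of boundary layer kernels

In Lemmas B.1–B.3 we write $x,y$ for $x_n,y_n$.

**Lemma B.1.** *The space $\mathcal K$ is a $*$-algebra, and $\operatorname{tr}_n$ maps it into $\mathcal F$. Product, adjoint and trace are continuous and commute with $\alpha_t$.*

*Proof.* Compose terms of types $(i,j)$ and $(j',l)$. Put $a=i\wedge j$, $b=j'\wedge l$ and $c=j\vee j'$. The kernel of the product is
$$
\frac{\sigma_a\sigma_b}{\sigma_c}\int_0^\infty g_{ij}\Bigl(\sigma_ix,\frac{\sigma_j}{\sigma_c}z,\rho\Bigr)\,g'_{j'l}\Bigl(\frac{\sigma_{j'}}{\sigma_c}z,\sigma_ly,\rho\Bigr)\,dz.
$$
One of the two ratios in the integrand is $1$ and the other is in $\mathcal F$. So the integral is a Schwartz function of $(\sigma_ix,\sigma_ly)$, smooth in $\rho$. Moreover
$$
\frac{\sigma_a\sigma_b}{\sigma_c\,\sigma_{i\wedge l}}=\frac{\sigma_{a\wedge b}}{\sigma_{i\wedge l}}\cdot\frac{\sigma_{a\vee b}}{\sigma_c}\in\mathcal F.
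$$
Hence the product has type $(i,l)$. The trace of a term of type $(i,j)$ is treated by the same substitution, with $c=i\vee j$. The other statements are clear. ∎

**Lemma B.2.** *If $f\in C^\infty(\Omega;\mathcal H)$ and $g\in C^\infty(\Omega;\mathcal K)$, then $f(D,\mu)_+g$ and $r^+f(D,\mu)e^-J$ belong to $C^\infty(\Omega;\mathcal K)$.*

*Proof.* By Lemma A.2 we may take $f=f_j(\tau/\sigma_j,\rho)$, and after subtracting an element of $\mathcal F$ we may assume that $f_j(\infty,\rho)=0$. Then $f(D,\mu)$ is convolution with $\sigma_j\varphi(\sigma_jx)$, where $\varphi$ is *piecewise Schwartz*, that is, Schwartz on each closed half-line. The operator $r^+f(D,\mu)e^-J$ has kernel $\sigma_j\varphi(\sigma_jx+\sigma_jy)$, which is of type $(j,j)$.

For the product we use the following formula. Let $a,b$ be piecewise Schwartz, and put $b_\varepsilon(x)=\varepsilon^{-1}b(x/\varepsilon)$ for $0<\varepsilon\le1$. Let $a_1\in\mathcal S(\mathbb R)$ be the Seeley extension of $a|_{\mathbb R_+}$, so that $a_2=a-a_1$ is supported in $x\le0$. For $x>0$,
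$$
\begin{gathered}
(a*b_\varepsilon)(x)=F(x,\varepsilon)+G(x/\varepsilon,\varepsilon),\\
F(x,\varepsilon)=\int a_1(x-\varepsilon y)b(y)\,dy,\qquad G(x,\varepsilon)=\int_0^\infty a_2(-\varepsilon y)b(x+y)\,dy.
\end{gathered}\tag{B.1}
$$
Both $F$ and $G$ lie in $C^\infty([0,1];\mathcal S(\overline{\mathbb R}_+))$, and they depend continuously and bilinearly on $(a,b)$.

Consider a term of $g$ of type $(i,l)$. As a function of $x$ it is $\sigma_{i\wedge l}\psi(\sigma_ix)$, and the other variables are parameters.

If $j\ge i$, apply (B.1) with $(a,b)=(e^+\psi,\varphi)$ and $\varepsilon=\sigma_i/\sigma_j$. The result is $\sigma_{i\wedge l}\bigl(F(\sigma_ix)+G(\sigma_jx)\bigr)$. These terms have types $(i,l)$ and $(j,l)$, because $\sigma_{i\wedge l}/\sigma_{j\wedge l}\in\mathcal F$.

If $j<i$, take $(a,b)=(\varphi,e^+\psi)$ and $\varepsilon=\sigma_j/\sigma_i$. The result is $\varepsilon\sigma_{i\wedge l}\bigl(F(\sigma_jx)+G(\sigma_ix)\bigr)$. Here $\varepsilon\sigma_{i\wedge l}/\sigma_{j\wedge l}$ equals $\sigma_j/\sigma_i$ if $l\le j$, and $\sigma_{i\wedge l}/\sigma_i$ if $l>j$. Both are in $\mathcal F$, so the terms have types $(j,l)$ and $(i,l)$. ∎

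**Lemma B.3.** *Let $b(s,\tau,\mu)$ depend smoothly on $s\in\mathbb R$, with compact support, and on a parameter in $\Omega$. Suppose that (A.1) holds for all derivatives $D$ in these variables, and that $\partial_s^lb|_{s=0}\in C^\infty(\Omega;\mathcal H)$ for all $l$. Let $g\in C^\infty(\Omega;\mathcal K)$. Then*
$$
b(rx,D,\mu)_+\,g\quad\text{and}\quad r^+b(rx,D,\mu)e^-J
$$
*are smooth $\mathcal K$-valued functions on $[0,1]_r\times\Omega$.*

*Proof.* By Borel's lemma, $b=b'+b''$, where $b'$ is smooth with values in $\mathcal H$ and compactly supported in $s$, and $b''$ is flat at $s=0$.

To $b'$ we apply Lemma B.2 with $s$ as an extra parameter, and then we put $s=rx$. This substitution preserves $\mathcal K$, smoothly in $r$, since it acts on the terms by
$$
g_{ij}(s;x,y,\rho)\mapsto g_{ij}(r\rho_1\cdots\rho_i\,x;\,x,y,\rho).\tag{B.2}
$$

By Lemma A.2 and Taylor's formula, $b''$ satisfies (A.1) with an extra factor $|s|^N$, for every $N$. Let $\check b''(s,z)$ be its inverse Fourier transform in $\tau$. Each derivative of $\check b''$, including derivatives in $\rho$, decreases rapidly as $z\to\infty$. For $0<z\le1$ it is $O(|s|^Nz^{-L})$, with $L$ independent of $N$. Hence the kernel $\check b''(rx,x+y)$ is a Schwartz function on the closed quadrant, smooth in $r$, $\rho$ and the parameter. It has type $(0,0)$.

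Finally, apply $b''(rx,D,\mu)_+$ to a term $\sigma_{i\wedge l}\psi(\sigma_ix)$ of type $(i,l)$. The result is
$$
\frac{\sigma_{i\wedge l}}{\sigma_i}\,\frac1{2\pi}\int e^{ix\tau}\,b''(rx,\tau,\mu)\,\widehat{e^+\psi}(\tau/\sigma_i)\,d\tau.
$$
The product of the last two factors satisfies the same estimates as $b''$. So the integral is a Schwartz function of $x\ge0$, smooth in all parameters, and the result has type $(0,l)$. ∎

**Lemma B.4.** *Let $S\in C^\infty(\Omega;\mathcal K)$, possibly matrix-valued, or let $S\in\mathcal G^{-\infty}$. If $I+S$ has a uniformly bounded inverse on $L_2$, then $(I+S)^{-1}-I$ belongs to the same class.*

*Proof.* In the first case let $\mathcal E=\mathcal S(\overline{\mathbb R}_+)$ and $\Phi_ju=\sigma_j^{1/2}u(\sigma_jx_n)$. In the second case let $\mathcal E=C^\infty(X,E)\hat\otimes\mathcal S(\overline{\mathbb R}_+)$ and $\Phi_ju=\sigma_j^{1/2}u(x,\sigma_j\beta(x))$. Write $\mathcal E^{k+1}$ as the intersection of a decreasing sequence of weighted Sobolev spaces $\mathcal E_N$, with antiduals $\mathcal E_N'$. For large $N$, the row $\Phi=(\Phi_0,\dots,\Phi_k)\colon\mathcal E_N\to L_2$ is uniformly bounded.

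Put $\eta_l=\rho_l^{1/2}$ and $\eta_{ij}=\prod_{i\wedge j<l\le i\vee j}\eta_l=(\sigma_{i\wedge j}/\sigma_{i\vee j})^{1/2}$. Formulas (3.2) and (3.3) say precisely that
$$
S=\Phi s\Phi^*,\qquad s_{ij}=\eta_{ij}\cdot(\text{a kernel in }\mathcal E\hat\otimes\overline{\mathcal E},\text{ smooth in }\rho).\tag{B.3}
$$
Here $s$ maps $\mathcal E_N'$ to $\mathcal E_N$ for every $N$. Let $\Gamma=\Phi^*\Phi\colon\mathcal E_N\to\mathcal E_N'$. The substitution used in Lemma B.1 shows that $\Gamma_{ij}$ is $\eta_{ij}$ times an operator that is $C^L$ in $\rho$, where $L\to\infty$ as $N\to\infty$.

These formulas define $s$ and $\Gamma$ for all $\eta\in[-1,1]^k$. Changing the sign of $\eta_l$ conjugates both by the diagonal matrix with entries $1$ for $j<l$ and $-1$ for $j\ge l$.

For $\eta\in(0,1]^k$, the operator $I+\Gamma s$ on $\mathcal E_N'$ has the uniformly bounded inverse $I-\Phi^*(I+S)^{-1}\Phi s$. By symmetry and continuity, it is invertible on the whole cube $[-1,1]^k$. Hence
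$$
s'=-s(I+\Gamma s)^{-1}\colon\mathcal E_N'\to\mathcal E_N
$$
is $C^L$ in $\eta$ and the parameters. It is independent of $N$, so it is a kernel in $\mathcal E\hat\otimes\overline{\mathcal E}$ depending smoothly on them.

The matrix $s'$ has the same symmetry as $s$. So $s'_{ij}$ is odd in the $\eta_l$ that occur in $\eta_{ij}$, and even in the others. A smooth even function of $\eta_l$ is a smooth function of $\rho_l=\eta_l^2\in[0,1]$. Therefore $s'$ has the form (B.3). Since $(I+S)^{-1}=I+\Phi s'\Phi^*$, the lemma follows. ∎
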